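\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\f}{\underline{\mathbf{f}}}
\newcommand{\x}{\underline{\mathbf{x}}}
\newcommand{\DDelta}{\Delta\mspace{-12mu}\Delta}
\newcommand{\Fnat}{F_{\mathrm{nat}}}
\newcommand{\Ffed}{F_{\mathrm{fed}}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\im}{Im}

\title[Dimension shifting and closed support]{Dimension shifting and the closed support theorem of Canton and Lewis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13D45; Secondary: 13A35, 14B15}

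\begin{document}

\begin{abstract}
Let $\f=f_1,\ldots,f_c$ be a regular sequence in a regular ring $R$ of characteristic $p>0$, and let $I$ be an ideal containing it. For permutable $\f$, Canton and Lewis proved that $H^{\hgt(I/\f)+c}_{I/\f}(R/\f)$ has Zariski closed support whenever $H^j_I(R)$ vanishes for $\hgt(I)<j<\hgt(I)+c$. We give a short proof from the long exact sequence of local cohomology and the flatness of Frobenius. The proof does not need permutability, works with any integer $n\geq0$ in place of $\hgt(I)$, and identifies the support. We also give a direct proof of their theorem on the cohomology of the complex $\DDelta^\bullet_{\f}(R)$, which our proof of closed support does not use.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an ideal in a Noetherian ring $R$ of characteristic $p>0$. Raising \v{C}ech cocycles to the $p$th power defines an additive map $F$ on $H^n_I(R)$ with $F(r\eta)=r^pF(\eta)$. When $R$ is regular, finitely many classes and their images under the iterates of $F$ generate the whole module. This is a starting point of Lyubeznik's theory of $F$-modules \cite{Lyu97}. That theory also recovers the theorem of Huneke and Sharp \cite{HS93} that $H^n_I(R)$ has finitely many associated primes.

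Much less survives over singular rings. Katzman \cite{Kat02} found a hypersurface with a local cohomology module that has infinitely many associated primes, and Bhatt and Ma \cite{BM26} found normal domains for which even the support is not closed. For a hypersurface $R/g$ with $R$ regular of characteristic $p$, however, the support is always closed, by work of Hochster and N\'u\~nez-Betancourt \cite{HNB17} and of Katzman and Zhang \cite{KZ18}. The former authors study a quotient $R/J$ through the sequence
\[
H^n_I(R)\xrightarrow{\ \pi\ }H^n_I(R/J)\longrightarrow H^{n+1}_I(J).
\]
The Frobenius action shows that the image of $\pi$ has closed support, so the problem lies in the cokernel. If $J=gR\cong R$, the cokernel embeds in $H^{n+1}_I(R)$ and has finitely many associated primes. In higher codimension, Lewis \cite{Lew19} showed that $H^{n+1}_I(J)$ can have infinitely many.

Now let $\f=f_1,\ldots,f_c\in I$ be a regular sequence, with $R$ still regular of characteristic $p$. We use the same symbol for the ideal it generates. Assuming that $\f$ is permutable, Canton and Lewis \cite[Theorem 5.3]{CL20} proved that $H^{\hgt(I/\f)+c}_{I/\f}(R/\f)$ has closed support if $H^j_I(R)=0$ for $\hgt(I)<j<\hgt(I)+c$. They construct a complex $\DDelta^\bullet_{\f}(R)$ of local cohomology modules, equip it with a twisted Frobenius action called the Fedder action, and compute its cohomology. They then prove three statements, by a double induction, about the cocycles in the complexes attached to all subsequences of $\f$.

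More recently, Gintz and Zhang \cite{GZ26} proved closed support in codimension two with no vanishing hypothesis. They use a spectral sequence that begins with the Koszul cohomology of $\f$ on the modules $H^j_I(R)$. Their methods yield a second route to the theorem of Canton and Lewis. Under its hypothesis only two extreme Koszul cohomology modules contribute, and these have closed support by \cite[Theorem 4.1]{GZ26}, which is proved using roots of $F$-modules.

The purpose of this paper is to give a more elementary proof. We return to the map $\pi$ and compute its cokernel, removing one element of $\f$ at a time. For example, suppose that $c=2$ and $H^{n+1}_I(R)=0$. Then $H^n_I(R)$ maps onto $H^n_I(R/f_1)$, so the cokernel of $\pi$ is the kernel of $f_2$ on
\[
H^{n+1}_I(R/f_1)\cong(0:_{H^{n+2}_I(R)}f_1).
\]
In general, if $H^j_I(R)=0$ for $n<j<n+c$, the cokernel is $(0:_{H^{n+c}_I(R)}\f)$. Since $H^{n+c}_I(R)$ is $\f$-torsion, passing to this annihilator does not change the support. Hence
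\[
\Supp H^n_I(R/\f)=\Supp(\im\pi)\ \cup\ \Supp H^{n+c}_I(R).
\]
Both sets on the right are closed by a single argument, the one that Hochster and N\'u\~nez-Betancourt apply to $\im\pi$. We include that argument in full. The proof thus needs no auxiliary complex, spectral sequence, $F$-module theory, or finiteness theorem for associated primes.

Section 2 fixes notation for Frobenius actions. In Section 3 we reprove the other principal result of \cite{CL20}, the computation of the cohomology of $\DDelta^\bullet_{\f}(R)$, by showing that multiplication by each $f_k$ in turn is a quasi-isomorphism onto its image. Section 4 contains the proof of the closed support theorem (Theorem \ref{main} and Corollary \ref{CL}). It depends only on the standard facts in Section \ref{natural}, and the reader may go directly from there to Section 4.

\section{The Natural and Fedder Actions}

All rings are commutative and Noetherian. We freely use the basic properties of local cohomology, for which see \cite{BS13}.

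\subsection{The natural action on local cohomology}\label{natural}

Let $I=(x_1,\ldots,x_s)\subseteq R$, and write $x_T=\prod_{i\in T}x_i$. The modules $H^n_I(N)$ are the cohomology of the \v{C}ech complex, whose $n$th term is $\bigoplus_{|T|=n}N_{x_T}$. They are $I$-torsion.

Suppose that $R$ has prime characteristic $p>0$, and let $J$ be any ideal. Raising each component of a cochain to the $p$th power gives the \emph{natural action} $F=\Fnat$ on $H^n_I(R/J)$. It is additive, satisfies $F(r\eta)=r^pF(\eta)$, and commutes with the map $H^n_I(R)\to H^n_I(R/J)$.

For $q=p^e$, let $K^\bullet(\x^q)$ be the Koszul cochain complex on $x_1^q,\ldots,x_s^q$. The \v{C}ech complex of $R$ is the direct limit of these complexes, through the maps $(r_T)_T\mapsto(r_T/x_T^q)_T$.

We also use the theorem of Kunz \cite{Kun69} that the Frobenius homomorphism of a regular ring is flat. Write $(-)^{[q]}$ for the entrywise $q$th power of a matrix or vector. Flatness says in particular that if $z_1,\ldots,z_m$ generate the kernel of a matrix $B$ over a regular ring, then $z_1^{[q]},\ldots,z_m^{[q]}$ generate the kernel of $B^{[q]}$.

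\subsection{The Fedder action and annihilators of subsequences}

In this subsection and in Section 3, $R$ is any Noetherian ring and $\f=f_1,\ldots,f_c$ is a \emph{permutable} regular sequence, that is, it is regular in every order. Put $[k]=\{1,\ldots,k\}$ and $M=H^c_{\f}(R)$. For $S\subseteq[c]$, set
\[
f_S=\prod_{j\in S}f_j,\qquad A_S=R/(f_j: j\notin S),\qquad M_S=\{\eta\in M: f_j\eta=0\text{ for all }j\notin S\},
\]
and let $f=f_{[c]}$.

\begin{definition}[\cite{CL20}]
In characteristic $p>0$, the \emph{Fedder action} on $H^{|S|}_{\f}(A_S)$ is $\Ffed=f_S^{p-1}\Fnat$. In particular, it is $f^{p-1}\Fnat$ on $M$, and it is the natural action on $H^0_{\f}(A_\varnothing)=R/\f$.
\end{definition}

The identification below is that of \cite[Proposition 2.5]{CL20}. We derive it from a long exact sequence, which also supplies the divisibility needed in Section 3.

\begin{proposition}\label{ann}
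For each $S\subseteq[c]$ there is an isomorphism $H^{|S|}_{\f}(A_S)\cong M_S$, and $f_kM_S=M_S$ for every $k\in S$. In characteristic $p>0$, the resulting embedding $H^{|S|}_{\f}(A_S)\hookrightarrow M$ commutes with the Fedder actions.
\end{proposition}

\begin{proof}
The ideal $\f A_S$ is generated by a regular sequence of length $|S|$, so $H^i_{\f}(A_S)=0$ for $i\neq|S|$. Let $k\in S$ and $S'=S\setminus\{k\}$. The sequence $0\to A_S\xrightarrow{f_k}A_S\to A_{S'}\to0$ therefore gives an exact sequence
\[
0\to H^{|S'|}_{\f}(A_{S'})\xrightarrow{\ \delta\ }H^{|S|}_{\f}(A_S)\xrightarrow{\ f_k\ }H^{|S|}_{\f}(A_S)\to0.
\]
Since $M_{S'}=(0:_{M_S}f_k)$, the first two assertions follow by descending induction on $|S|$, starting from $S=[c]$.

In characteristic $p$, let the first copy of $A_S$ carry the action $f_S^{p-1}F$, and let the second copy and $A_{S'}$ carry $f_{S'}^{p-1}F$. The short exact sequence respects these actions, because $f_k\cdot f_S^{p-1}r^p=f_{S'}^{p-1}(f_kr)^p$. So does the corresponding sequence of \v{C}ech complexes. Hence each connecting map $\delta$ commutes with the Fedder actions.
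\end{proof}

\section{The Cohomology of the \texorpdfstring{$\DDelta$}{Delta} Complex}

We keep the notation of the preceding subsection. Note that $M_S\subseteq M_T$ when $S\subseteq T$.

\begin{definition}[\cite{CL20}]
The complex $\DDelta^\bullet_{\f}(R)$ has terms $\DDelta^i_{\f}(R)=\bigoplus_{|S|=i}M_S$ for $0\le i\le c$. For $j\notin S$, the component $M_S\to M_{S\cup\{j\}}$ of the differential is $(-1)^a$ times the inclusion, where $j$ is the $a$th smallest element of $S\cup\{j\}$. All other components are zero.
\end{definition}

Thus $\DDelta^0_{\f}(R)\cong R/\f$ and $\DDelta^c_{\f}(R)=M$. The following is \cite[Theorem 4.2]{CL20}.

\begin{theorem}\label{exact}
Let $\f$ be a permutable regular sequence of length $c\geq1$ in a Noetherian ring $R$. Then
\[
0\to\DDelta^0_{\f}(R)\to\cdots\to\DDelta^c_{\f}(R)\xrightarrow{\ f\ }H^c_{\f}(R)\to0
\]
is exact. In characteristic $p>0$, all the maps commute with Frobenius when the terms $\DDelta^i_{\f}(R)$ carry their Fedder actions and the last term carries its natural action.
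\end{theorem}

\begin{proof}
For $0\le k\le c$, let $D_k$ be the subcomplex formed by the summands $M_S$ with $S\supseteq[k]$. Then $D_0=\DDelta^\bullet_{\f}(R)$, and $D_c$ is the module $M$ placed in degree $c$.

Fix $k\geq1$. Multiplication by $f_k$ kills $M_S$ if $k\notin S$, and it maps $M_S$ onto itself if $k\in S$, by Proposition \ref{ann}. It therefore defines a surjection of complexes $D_{k-1}\to D_k$. The kernel consists of two copies of $M_S$ for each $S\supseteq[k-1]$ with $k\notin S$: the summand indexed by $S$, and the submodule $(0:_{M_{S\cup\{k\}}}f_k)=M_S$ of the summand indexed by $S\cup\{k\}$. The second copies form a subcomplex. The component of the differential from the first copies to the second copies is $(-1)^k$ times the identity. So the kernel is, up to shift, the mapping cone of an isomorphism, and it is exact.

Thus each $f_k:D_{k-1}\to D_k$ is a quasi-isomorphism. So is the composite $f:D_0\to D_c$, and this is the asserted exactness.

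In characteristic $p$, the differentials are signed sums of inclusions between submodules of $M$, so they commute with the Fedder actions by Proposition \ref{ann}. For the last map, we have $f\Ffed(\eta)=f^p\Fnat(\eta)=\Fnat(f\eta)$.
\end{proof}

\section{Closed Support}

From here on, regular sequences need not be permutable. We treat the image and the cokernel of $H^n_I(R)\to H^n_I(R/\f)$ in one lemma each. The first is due to Hochster and N\'u\~nez-Betancourt \cite[Lemmas 4.5 and 4.8]{HNB17}.

\begin{lemma}\label{image}
Let $R$ be a regular ring of characteristic $p>0$, let $I$ and $J$ be ideals, and let $n\geq0$. The image of $\pi:H^n_I(R)\to H^n_I(R/J)$ has closed support. In particular, taking $J=0$, so does $H^n_I(R)$.
\end{lemma}

\begin{proof}
Choose generators $z_1,\ldots,z_m$ for the $n$-cocycles of the Koszul complex $K^\bullet(\x)$ on generators of $I$, and let $\eta_1,\ldots,\eta_m$ be their classes in $H^n_I(R)$. For $q=p^e$, the matrices of $K^\bullet(\x^q)$ are the entrywise $q$th powers of those of $K^\bullet(\x)$. By flatness of Frobenius, its $n$-cocycles are generated by the $z_i^{[q]}$, whose classes are the $F^e(\eta_i)$. Passing to the direct limit, the elements $F^e(\eta_i)$ with $e\geq0$ generate $H^n_I(R)$ over $R$. Hence the elements $F^e(\pi\eta_i)$ generate $\im\pi$.

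Let $L$ be the submodule generated by $\pi\eta_1,\ldots,\pi\eta_m$. If $L_P=0$, some $u\notin P$ kills every $\pi\eta_i$. Then $u^{q}F^e(\pi\eta_i)=F^e(u\,\pi\eta_i)=0$ for all $e$ and $i$, so $(\im\pi)_P=0$. Thus $\Supp(\im\pi)=\Supp L$, which is closed because $L$ is finitely generated.
\end{proof}

The second lemma is a dimension shifting argument, valid over any Noetherian ring.

\begin{lemma}\label{cokernel}
Let $N$ be an $R$-module, let $I$ be an ideal, and let $\f=f_1,\ldots,f_c\in I$ be an $N$-regular sequence with $c\geq1$. If $H^j_I(N)=0$ for $n<j<n+c$, then the cokernel of $H^n_I(N)\to H^n_I(N/\f N)$ is isomorphic to $(0:_{H^{n+c}_I(N)}\f)$. This module has the same support as $H^{n+c}_I(N)$.
\end{lemma}

\begin{proof}
Put $N'=N/f_1N$. The sequence $0\to N\xrightarrow{f_1}N\to N'\to0$ gives, for every $j$, an exact sequence
\begin{equation}\label{step}
H^j_I(N)\to H^j_I(N')\to(0:_{H^{j+1}_I(N)}f_1)\to0.
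\end{equation}
For $c=1$, take $j=n$. For $c\geq2$, the hypothesis and \eqref{step} show that
\begin{itemize}
\item $H^n_I(N)\to H^n_I(N')$ is surjective,
\item $H^j_I(N')=0$ for $n<j<n+c-1$, and
\item $H^{n+c-1}_I(N')\cong(0:_{H^{n+c}_I(N)}f_1)$.
\end{itemize}
By the first statement, the cokernel we want is that of $H^n_I(N')\to H^n_I(N/\f N)$. By the second and induction on $c$, this is the annihilator of $f_2,\ldots,f_c$ in $H^{n+c-1}_I(N')$. By the third, that annihilator is $(0:_{H^{n+c}_I(N)}\f)$.

For the last assertion, note that taking the annihilator of $\f$ commutes with localization, and that a nonzero $I$-torsion module contains a nonzero element killed by $I$, hence by $\f$.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a regular ring of characteristic $p>0$, let $\f=f_1,\ldots,f_c$ be a regular sequence with $c\geq1$, and let $I\supseteq\f$ be an ideal. Let $n\geq0$ be such that $H^j_I(R)=0$ for $n<j<n+c$, and let $\pi:H^n_I(R)\to H^n_I(R/\f)$ be the natural map. Then
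\[
\Supp H^n_I(R/\f)=\Supp(\im\pi)\ \cup\ \Supp H^{n+c}_I(R),
\]
and this set is Zariski closed.
\end{theorem}

\begin{proof}
The support of $H^n_I(R/\f)$ is the union of the supports of the image and the cokernel of $\pi$, so the equality follows from Lemma \ref{cokernel}. Both sets on the right are closed by Lemma \ref{image}.
\end{proof}

We recover \cite[Theorem 5.3]{CL20}, without its permutability assumption.

\begin{corollary}\label{CL}
Let $R$ be a regular ring of characteristic $p>0$, let $\f=f_1,\ldots,f_c$ be a regular sequence with $c\geq1$, and let $I\supseteq\f$ be a proper ideal with $H^j_I(R)=0$ for $\hgt(I)<j<\hgt(I)+c$. Then $H^{\hgt(I/\f)+c}_{I/\f}(R/\f)$ has Zariski closed support.
\end{corollary}

\begin{proof}
For every prime $P\supseteq I$ we have $\dim R_P/\f R_P=\dim R_P-c$, so $\hgt(I/\f)+c=\hgt(I)$. The module in question is therefore $H^n_I(R/\f)$ with $n=\hgt(I)$. Apply Theorem \ref{main}, identifying $\Spec(R/\f)$ with $V(\f)\subseteq\Spec R$.
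\end{proof}

The vanishing hypothesis is empty when $c=1$. It also holds when $R/I$ is Cohen--Macaulay and all minimal primes of $I$ have the same height, since then $H^j_I(R)=0$ for $j\neq\hgt(I)$ by Peskine and Szpiro \cite[Proposition III.4.1]{PS73}.

\subsection{Nesting of Supports}

One inclusion in Theorem \ref{main} needs no vanishing hypothesis and holds in any characteristic.

\begin{proposition}\label{nest}
Let $R$ be a Noetherian ring, let $N$ be an $R$-module, and let $\f=f_1,\ldots,f_c\in I$ be an $N$-regular sequence. Then $\Supp H^{n+c}_I(N)\subseteq\Supp H^n_I(N/\f N)$ for all $n\geq0$.
\end{proposition}

\begin{proof}
By the case $c=1$ of Lemma \ref{cokernel}, for every $j$ some quotient of $H^j_I(N/f_1N)$ has the same support as $H^{j+1}_I(N)$. Apply this $c$ times.
\end{proof}

If $R$ is Cohen--Macaulay, each element of the regular sequence lowers the height of $I$ by one. Applying the proposition to the quotient of $R$ by a subsequence of a permutable regular sequence, and to the remaining elements, gives the nesting theorem \cite[Theorem 5.4]{CL20}.

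\end{document}
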